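\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\K}{\mathcal{K}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\tq}{\ge_T}
\DeclareMathOperator{\cof}{cof}

\begin{document}

\title{Tukey Representation and Rejection -- Elementary Proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Feng and Gartside proved that a totally bounded uniformity of cofinality $\kappa$ has the Tukey type of $[\kappa]^{<\omega}$. We derive this directly from the axioms of a uniformity. Call two entourages close if each lies in the threefold composite of the other. A maximal family with no two members close is a base, and only finitely many of its members contain any given entourage. The theorem follows at once.

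We also give direct constructions for their representation theorem, and answer their question about pseudocompact subspaces of a space whose diagonal has a neighborhood filter of calibre $(\omega_1,\omega)$.
\end{abstract}

\section{Introduction}

The Tukey order \cite{Tukey} compares directed sets through their cofinal subsets. Among directed sets of cofinality at most $\kappa$, the largest Tukey type is that of $[\kappa]^{<\omega}$, the finite subsets of $\kappa$ under inclusion. Feng and Gartside \cite{FG} determined which types are realized by several directed sets of topology. Families of compact sets, neighborhood filters and universal uniformities \emph{represent} every type \cite[Theorem~2.2]{FG}. Totally bounded uniformities, on the other hand, \emph{reject} all but the largest: such a uniformity, if it has cofinality $\kappa$, is Tukey equivalent to $[\kappa]^{<\omega}$ \cite[Theorem~3.1]{FG}.

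The rejection theorem extends two metrization theorems. Cascales and Orihuela \cite{CO} showed that precompact sets are metrizable in a uniform space with a base monotonically indexed by $\omega^\omega$. Gartside and Morgan \cite{GM} showed that a compact space is metrizable if the compact subsets of its square missing the diagonal have calibre $(\omega_1,\omega)$.

Our main purpose is to give a simpler proof of the rejection theorem, Theorem~\ref{th:reject} below. The only earlier proof we know is that of \cite{FG}. It passes to the completion, which is compact, and identifies the uniformity there with the neighborhood filter of the diagonal. It then builds $\kappa$ pairs of points, each with an entourage, by transfinite recursion, using a covering and cardinality argument to continue at each stage. A pigeonhole argument on a finite cover by rectangles finishes the proof.

We keep a version of this last step, but apply it to entourages instead of points. Everything before it can then be replaced by the choice of one maximal family. The proof uses no topology, completion, pseudometrics or cardinal arithmetic, and it can be read straight after the definitions in Section~\ref{ssec:def}.

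The ingredients are familiar from other settings. A maximal separated subset of a metric space is a net. Classifying sets by the cells of a finite cover that they meet is the usual way to see that the hyperspace of a totally bounded space is totally bounded. The link between the type $[\kappa]^{<\omega}$ and bases in which each member has finitely many supersets is standard; see Milovich \cite[Section~5]{Mil} for neighborhood bases. What we add is a notion of separation in which each entourage sets its own scale, so that a single maximal family serves for all scales.

For completeness, Theorem~\ref{th:represent} reproves the representation theorem, without the \v{C}ech--Stone compactification or results on the compact-open topology. In Section~\ref{ssec:var} we change one exponent in the main proof, and so settle parts (A)(ii)--(iv) of \cite[Question~1]{FG}.

\section{Representing Directed Sets Explicitly}

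\subsection{Directed Sets and Uniformities}\label{ssec:def}

For directed sets $P$ and $Q$, write $P \tq Q$ if some map from $P$ to $Q$ takes cofinal sets to cofinal sets, and $P =_T Q$ if also $Q \tq P$. An order-preserving map with cofinal image witnesses $P \tq Q$. A directed set is Tukey equivalent to each of its cofinal subsets. The least size of a cofinal subset, $\cof(P)$, is invariant under $=_T$. Filters are ordered by reverse inclusion, so their cofinal subsets are their bases.

For a relation $A \subseteq X \times X$, put $A[x]=\{y : (x,y) \in A\}$. Powers of relations denote composition: $(x,y) \in A^k$ if there are $x=x_0,x_1,\ldots,x_k=y$ with every $(x_i,x_{i+1})$ in $A$. A \emph{uniformity} on a set $X$ is a filter $\U$ of reflexive relations, called \emph{entourages}, which is closed under inverses and in which every member contains $W^2$ for some member $W$. Iterating, for each $k$ every entourage contains $W^k$ for some symmetric entourage $W$. No separation axiom is assumed for uniformities.

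A uniformity is \emph{totally bounded} if for each entourage $V$ there is a finite cover of $X$ by sets $C$ with $C \times C \subseteq V$. Equivalently, for each entourage $W$ finitely many sets $W[a]$ cover $X$. (In one direction pick a point in each non-empty $C$. In the other, note that $W[a] \times W[a] \subseteq W^2$ for symmetric $W$.) A subset $S$ of $X$ is totally bounded if the uniformity $\U\restriction S=\{U \cap (S \times S) : U \in \U\}$ is.

Topological spaces are Tychonoff. Given a space $X$, we write $w(X)$ for its weight, $\K(X)$ for its compact subsets under inclusion, $\N_x(X)$ for the neighborhood filter of a point $x$, and $\N_\Delta(X)$ for the neighborhood filter of the diagonal $\Delta$ in $X \times X$. A uniformity $\U$ is \emph{compatible} if $\{U[x] : U \in \U\}$ is a neighborhood base at each $x$. In that case $\U \subseteq \N_\Delta(X)$. The largest compatible uniformity is the \emph{universal} uniformity, $\U_X$.

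\subsection{The Constructions}

As in \cite{FG}, we look for a cofinal copy of the given directed set. For (1) and (2) we use the space of upper sets, familiar from Priestley duality. Parts (3)--(6) are stripped-down forms of the constructions in \cite{FG}. An equally direct Boolean group for (3) is given by Gong and Peng \cite{GP}.

\begin{theorem}[Feng and Gartside]\label{th:represent}
For each directed set $P$ there are:

(1) a locally compact space $X$ with $\K(X) =_T P$;

(2) a compact space $K$ and a point $x$ with $\N_x(K) =_T P$;

(3) a topological group $G$ with $\N_0(G) =_T P$;

(4) a locally convex space $L$ with $\N_0(L) =_T P \times \omega$;

(5) a space $Y$ with $\U_Y =_T P$;

(6) a space $Y$ with $\N_\Delta(Y) =_T P$.
\end{theorem}

\begin{proof}
For (1) and (2), let $K$ consist of the upward closed subsets of $P$. It is closed in the Cantor cube $2^P$, so $K$ is compact and $X=K \setminus \{\emptyset\}$ is locally compact. The sets $C_p=\{A \in K : p \in A\}$ are compact and open, with union $X$. Moreover $C_p \subseteq C_q$ if and only if $p \le q$ (test on $\{r : r \ge p\}$). A compact subset of $X$ is covered by finitely many $C_p$, hence by one. So the $C_p$ form a cofinal copy of $P$ in $\K(X)$, and their complements form one in $\N_\emptyset(K)$.

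For (3), let $G=\mathbb{Z}_2^P$ and $H_p=\{f \in G : f(r)=0 \text{ for all } r \le p\}$. Then $H_q \subseteq H_p$ if and only if $p \le q$ (test on the characteristic function $\chi_{\{p\}}$). These subgroups form a filter base with trivial intersection, and so a neighborhood base at $0$ for a Hausdorff group topology.

For (4), let $L$ be the space of bounded real functions on $P$, topologized by the separating family of seminorms $\|f\|_p=\sup_{r \le p}|f(r)|$. The sets $W_{p,n}=\{f : \|f\|_p<2^{-n}\}$ are a neighborhood base at $0$. We have $W_{q,m} \subseteq W_{p,n}$ if and only if $p \le q$ and $n \le m$ (test on $2^{-n}\chi_{\{p\}}$).

For (5) and (6), let $Y=P \cup \{\infty\}$, with the points of $P$ isolated and the sets $N_p=Y \setminus \{r \in P : r \le p\}$ as basic neighborhoods of $\infty$. This space is Hausdorff and zero-dimensional. The equivalence relations $E_p=\Delta \cup (N_p \times N_p)$ are a base for $\N_\Delta(Y)$, and $E_q \subseteq E_p$ if and only if $p \le q$ (test on $(p,\infty)$). This gives (6). Having a base of equivalence relations, $\N_\Delta(Y)$ is a uniformity. It is compatible because $E_p[p]=\{p\}$ and $E_p[\infty]=N_p$. Hence it equals $\U_Y$, which gives (5).
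\end{proof}

\section{Rejecting Directed Sets by Counting}

\subsection{Totally Bounded Uniformities}

\begin{theorem}[Feng and Gartside]\label{th:reject}
If $\U$ is a totally bounded uniformity on a set $X$, and $\kappa=\cof(\U)$, then $\U =_T [\kappa]^{<\omega}$. Hence the same holds for the restriction of any uniformity to a totally bounded subset, with $\kappa$ the cofinality of the restriction.
\end{theorem}

\begin{proof}
Call entourages $A$ and $B$ \emph{close} if $A \subseteq B^3$ and $B \subseteq A^3$. Fix a base $\A$ for $\U$ of size $\kappa$. By Zorn's lemma, take a maximal $\B \subseteq \A$ in which no two distinct members are close.

\smallskip
\emph{(a) $\B$ is a base, and so $|\B|=\kappa$.}
Given $U \in \U$, pick $A \in \A$ with $A^3 \subseteq U$. By maximality $A$ is close to some $B \in \B$, possibly $A$ itself. Then $B \subseteq A^3 \subseteq U$.

\smallskip
\emph{(b) Each $V \in \U$ is contained in only finitely many members of $\B$.}
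Cover $X$ by sets $C_1,\ldots,C_n$ with $C_i \times C_i \subseteq V$. Suppose that $A,B \in \B$ both contain $V$ and meet exactly the same rectangles $C_i \times C_j$. Any $(x,y) \in A$ then shares a rectangle with some $(x',y') \in B$. Since $(x,x')$ and $(y',y)$ lie in $V \subseteq B$, we get $(x,y) \in B^3$. Thus $A \subseteq B^3$, and symmetrically $B \subseteq A^3$, so $A=B$. Hence at most $2^{n^2}$ members of $\B$ contain $V$.

\smallskip
Now define $\psi : [\B]^{<\omega} \to \U$ and, using (b), $\phi : \U \to [\B]^{<\omega}$ by
\[
\psi(F)=\bigcap F, \qquad \phi(V)=\{B \in \B : V \subseteq B\},
\]
where $\bigcap \emptyset = X \times X$. Both maps preserve order. The image of $\psi$ is cofinal by (a), and the image of $\phi$ is cofinal because $\phi(\psi(F)) \supseteq F$. So $\U =_T [\B]^{<\omega}$, which is isomorphic to $[\kappa]^{<\omega}$.
\end{proof}

The topological form of the theorem, \cite[Theorem~3.5(1)]{FG}, follows from the standard comparison of weight with cofinality. We include the details.

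\begin{lemma}\label{l:weight}
If $\B$ is a base for a compatible totally bounded uniformity on a space $X$, then the topology of $X$ has a base which is a union of $|\B|$ finite families.
\end{lemma}

\begin{proof}
For each $B \in \B$ take a finite set $F_B$ such that the sets $(B \cap B^{-1})[a]$, for $a \in F_B$, cover $X$. Given $x$ in an open set $O$, choose $B \in \B$ with $B^3[x] \subseteq O$, and then $a \in F_B$ with $(a,x),(x,a) \in B$. Now $B[x] \subseteq B^2[a] \subseteq B^3[x] \subseteq O$. So the interiors of the sets $B^2[a]$, for $B \in \B$ and $a \in F_B$, form a base.
\end{proof}

\begin{corollary}
For a compact space $X$ and an infinite cardinal $\kappa$, the conditions $w(X)=\kappa$ and $\N_\Delta(X) =_T [\kappa]^{<\omega}$ are equivalent.
\end{corollary}

\begin{proof}
Both conditions fail for finite $X$, so let $X$ be infinite. In a compact space $\N_\Delta(X)$ is a compatible totally bounded uniformity \cite[Section~8.3]{Eng}. By Lemma~\ref{l:weight} its cofinality is infinite and at least $w(X)$. The sets $\bigcup_{O \in \mathcal{O}} O \times O$, where $\mathcal{O}$ is a finite cover drawn from a fixed base of size $w(X)$, are cofinal in $\N_\Delta(X)$. So the cofinality is exactly $w(X)$. Theorem~\ref{th:reject} now gives one implication, and the other holds because $\cof([\kappa]^{<\omega})=\kappa$.
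\end{proof}

\subsection{A Variation and a Problem}\label{ssec:var}

A directed set has \emph{calibre} $(\mu,\omega)$ if each of its subsets of size $\mu$ has an infinite bounded subset. Suppose $\N_\Delta(X)$ has calibre $(\omega_1,\omega)$. Part (A) of \cite[Question~1]{FG} asks for metrizability of $X$ when it is (i) countably compact or (ii) pseudocompact, and for metrizability of its (iii) countably compact or (iv) pseudocompact subspaces. Case (i) is proved there and the others are left open.

The argument above answers all four positively. We use the fact that every locally finite family of non-empty open sets in a pseudocompact space is finite \cite[Theorem~3.10.22]{Eng}.

\begin{theorem}
Let $S$ be a pseudocompact subspace of a space $X$, and let $\kappa$ be infinite. If $\N_\Delta(X)$ has calibre $(\kappa^+,\omega)$, then $w(S) \le \kappa$. In particular, if $\kappa=\omega$ then $S$ is compact and metrizable.
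\end{theorem}

\begin{proof}
We first show that, for each $V \in \N_\Delta(S)$, there is a finite cover of $S$ by sets $C$ with $C \times C \subseteq V^6$. We may assume $V$ is open and symmetric. Let $D \subseteq S$ be maximal such that $(a,b) \notin V^3$ for distinct $a,b \in D$. For every $z \in S$, the neighborhood $V[z]$ meets $V[a]$ for at most one $a \in D$. So $D$ is finite, by pseudocompactness. By maximality the sets $C=V^3[a]$, for $a \in D$, cover $S$, and they are as required. In particular $\U=\U_X \restriction S$ is totally bounded.

Take a maximal $\B \subseteq \U$ in which no two distinct members $A,B$ satisfy both $A \subseteq B^{13}$ and $B \subseteq A^{13}$. As in step (a) of Theorem~\ref{th:reject}, $\B$ is a base for $\U$. Let $V \in \N_\Delta(S)$, and take a cover $C_1,\ldots,C_n$ as above. If $A,B \in \B$ contain $V$ and meet the same rectangles $C_i \times C_j$, then, as in step (b),
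\[
A \subseteq V^6 \circ B \circ V^6 \subseteq B^{13}.
\]
By symmetry $B \subseteq A^{13}$, so $A=B$. Thus only finitely many members of $\B$ contain $V$.

For each $B \in \B$ choose $M_B \in \U_X \subseteq \N_\Delta(X)$ with $M_B \cap (S \times S)=B$. These sets are distinct. No $M \in \N_\Delta(X)$ is contained in infinitely many of them, by the previous paragraph applied to $V=M \cap (S \times S)$. The calibre hypothesis gives $|\B| \le \kappa$, and Lemma~\ref{l:weight} gives $w(S) \le \kappa$. Finally, a second countable space is metrizable, and a metrizable pseudocompact space is compact.
\end{proof}

Part (B) of the same question places the calibre hypothesis on $\K((X \times X) \setminus \Delta)$ instead. The argument here does not address it.

\end{document}
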